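\documentclass[a4paper,12pt,preprint,amsmath,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,slashed,hyperref}
\def\as{\alpha_s}
\def\nno{\nonumber}

\begin{document}
\title{Transverse-Momentum Resummation for Gauge Boson Pairs\\ with Soft-Quark Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transverse-momentum resummation for $W^+W^-$, $ZZ$ and $W^\pm Z$ production has reached N$^3$LL+NNLO accuracy, using a factorization formula with a single hard scale, the pair mass $M$. We show that for the angle-integrated spectrum this formula needs $q_T\ll\kappa=m_1m_2/M$, where $m_{1,2}$ are the boson masses. The scale $\kappa$ falls with $M$ and is about 8~GeV at $M=1$~TeV. For $M\gg m_{1,2}$ we calculate the missing $\mathcal O(\as)$ term to all powers of $q_T/\kappa$. It is the same function for the three processes, and it is always negative. Using soft-collinear effective theory without Glauber modes, we then derive a factorization formula that remains valid at $q_T\sim\kappa$. It contains two Drell-Yan form factors and a soft-quark function, which we compute at one loop. The resulting prediction keeps N$^3$LL+NNLO accuracy where the usual formula applies, includes the new term at NNLL, and resums Sudakov logarithms of $M/m_{1,2}$ that have so far been left at fixed order.
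\end{abstract}
\maketitle

\section{Introduction}\label{s1}
Gauge boson pairs of large invariant mass $M$ are among the most sensitive probes of the electroweak sector at the LHC. Much of their rate lies at small pair transverse momentum $q_T$, where logarithms of $M/q_T$ have to be resummed. The mass distribution is now measured in slices of $q_T$~\cite{ATLAS}, so predictions are needed over a wide range of both variables.

The first resummed predictions~\cite{early} used the Collins-Soper-Sterman formalism~\cite{CSS}. Wang, Li, Liu, Shao and Li~\cite{Wang} treated $W^+W^-$, $ZZ$ and $W^\pm Z$ at next-to-next-to-leading logarithmic accuracy matched to next-to-leading order (NNLL+NLO), using soft-collinear effective theory (SCET)~\cite{SCET,BN}. With the two-loop amplitudes~\cite{twoloop}, the accuracy was raised to NNLL+NNLO~\cite{GKRW} and then to N$^3$LL+NNLO~\cite{KRRW,CENS}, which is to our knowledge the best available. All of these calculations multiply the Drell-Yan beam functions by a hard function that does not depend on $q_T$. The error of this factorization is usually quoted as a power of $q_T/M$. Power corrections have been computed for single bosons~\cite{power} and, with zero-jettiness in place of $q_T$, for general colorless final states~\cite{AMPP}.

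For a boson pair, however, the expansion in $q_T/M$ is not uniform in $M$. At large $M$ the virtuality of the $t$-channel quark extends down to $\kappa^2$, where
\begin{equation}
\kappa=\frac{m_1m_2}{M},
\end{equation}
and each decade of $|t|$ between $\kappa^2$ and $M^2$ contributes equally to the Born cross section. For $ZZ$ production $\kappa$ is 17~GeV at $M=500$~GeV and 8.3~GeV at $M=1$~TeV. Radiation with $q_T\gtrsim\kappa$ resolves the exchanged quark, so the quark cannot be put in a hard function.

In this paper we extend the resummation to this region. The main result is Eq.~(\ref{master}), with the one-loop ingredients in Eqs.~(\ref{Fdef})--(\ref{Delta1}) and (\ref{A0}). It improves on Refs.~\cite{Wang,KRRW,CENS} in two respects: it keeps all powers of $q_T/\kappa$, and it resums double logarithms of $M/m_{1,2}$ in the hard function. The fixed-order results follow directly from QCD diagrams. The all-order statements use assumptions that we state where they enter. The work is analytic, and we present no numerical predictions.

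We build on several known ideas. A soft scale of the form $m_1m_2/M$ appears in the off-shell Sudakov form factor~\cite{Korchemsky}, and two separate hard vertices appear in double Drell-Yan production~\cite{DOS}. A soft quark propagator dressed with Wilson lines of finite length was studied for $h\to\gamma\gamma$~\cite{softquark}; recent work on soft-fermion exchange can be found in Ref.~\cite{softfermion}. The limit $\kappa^2\ll|t|\ll M^2$ belongs to the theory of quark Reggeization~\cite{FS,BF,MSSV,ABFF}. We are not aware of an earlier treatment of the region $|t|\sim q_T^2\sim\kappa^2$.

Section~\ref{s2} derives the factorization formula and solves its renormalization group (RG) equations. Section~\ref{s3} gives the fixed-order and resummed results, and Sec.~\ref{s4} concludes. The virtual correction is calculated in App.~\ref{appa}.

\section{Factorization and Resummation}\label{s2}
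We study $N_1+N_2\to V_1(p_3)+V_2(p_4)+X$ at hadronic energy $\sqrt S$, with on-shell bosons of masses $m_1\sim m_2\sim m$ and pair rapidity $y$. As in Ref.~\cite{Wang}, we sum over polarizations and integrate over the scattering angle. Quarks are massless and $\kappa\gg\Lambda_{\rm QCD}$. Channels without light-quark exchange at Born level are left as they are. With $b$ the impact parameter, the usual formula is~\cite{BN,Wang}
\begin{equation}\label{standard}
\frac{d^3\sigma}{dq_T^2\,dy\,dM^2}=\frac1S\sum_{q,\bar q'}\frac{1}{4\pi}\int d^2b\;e^{-i\mathbf q_T\cdot\mathbf b}\,\mathcal H(M,\mu)\,W_{q\bar q'}(b,\mu).
\end{equation}
Here $\mathcal H$ is the hard function, equal to the partonic cross section at lowest order. $W_{q\bar q'}$ is the Drell-Yan product of beam and soft functions at mass $M$ and rapidity $y$, with the quark taken from either hadron. At lowest order it is a product of parton densities, $W^{(0)}_{q\bar q'}$.

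We need the Drell-Yan matching coefficient~\cite{BNX},
\begin{equation}\label{CV}
C(Q^2,\mu)=1+\frac{\as C_F}{4\pi}\Big(-L^2+3L-8+\frac{\pi^2}{6}\Big)+\dots,\qquad L=\ln\frac{Q^2}{\mu^2}-i\pi ,
\end{equation}
and its anomalous dimension,
\begin{equation}\label{RG}
\frac{d\ln|C(Q^2,\mu)|^2}{d\ln\mu}=\gamma(Q^2,\mu)\equiv2\Gamma^F_{\rm cusp}(\as)\ln\frac{Q^2}{\mu^2}+4\gamma^q(\as),
\end{equation}
where $\Gamma^F_{\rm cusp}=\as C_F/\pi+\dots$ and $\gamma^q=-3\as C_F/(4\pi)+\dots$. The anomalous dimension of $\mathcal H$ is $\gamma(M^2,\mu)$ at every scattering angle, and that of $W_{q\bar q'}$ is $-\gamma(M^2,\mu)$.

Write the incoming quark and antiquark momenta as $p_1=Mn/2$ and $p_2=M\bar n/2$, with $n\cdot\bar n=2$, and let $k^+=n\cdot k$ and $k^-=\bar n\cdot k$. At Born level the exchanged momentum $P=p_1-p_3$ has $P^+=-Q_1^2/M$ and $P^-=Q_2^2/M$, so that $t=P^2$ satisfies
\begin{equation}\label{kin}
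-t=P_T^2+K^2,\qquad K^2=\frac{Q_1^2Q_2^2}{M^2},\qquad Q_i^2=m_i^2-t .
\end{equation}
In the forward region $P_T\ll m\ll M$ this gives
\begin{equation}
P^+=-a,\qquad P^-=c,\qquad -t=D_B\equiv P_T^2+\kappa^2,\qquad a=\frac{m_1^2}{M},\quad c=\frac{m_2^2}{M}.
\end{equation}
For $P_T\sim\kappa$ every component of $P$ is of order $\kappa$, and the exchanged quark is soft. The Born amplitude becomes
\begin{equation}\label{born}
g_1g_2\,\bar v(p_2)\,\slashed\epsilon_{2\perp}^*\,\frac{\slashed P_\perp}{P^2}\,\slashed\epsilon_{1\perp}^*\,u(p_1),
\end{equation}
where $g_i$ is the coupling of $V_i$ to the quark line of a given chirality. This is of order $M^2/m^2$. The other diagrams and the longitudinal polarizations give at most $M/m$. Squaring and averaging, we obtain
\begin{equation}\label{N}
\frac{d\mathcal H^{(0)}}{dP_T^2}=\mathcal N\,\frac{P_T^2}{D_B^2},\qquad
\mathcal N=\frac{1}{16\pi N_cM^2}\sum_{L,R}|g_1g_2|^2 .
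\end{equation}
There is one such peak for $W^+W^-$, one for $ZZ$ after identical particles are accounted for, and two for $W^\pm Z$. For $ZZ$ and $W^\pm Z$ we divide the angular range at $t=u$ and call $V_1$ the boson that follows the quark. The sum over peaks is understood below.

Now take $q_T\sim\kappa$, and split the cross section at $p_{3T}=p_c$ with $\kappa\ll p_c\ll m$. Above $p_c$ the exchanged quark is far off shell compared with $q_T$, and Eq.~(\ref{standard}) holds up to powers of $q_T/p_c$. Below $p_c$ we keep this quark as a soft field $\psi_s$. The modes are those of the Drell-Yan process, namely two collinear sectors and one soft sector, all with transverse momenta of order $\kappa$.

Virtualities of order $m^2$ are integrated out separately at the two electroweak vertices, which become
\begin{equation}\label{currents}
g_1\,C(m_1^2,\mu)\,[\bar\psi_sS_n]\,\gamma_\perp^\mu\,\chi_n,\qquad\quad
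g_2\,C(m_2^2,\mu)\,\bar\chi_{\bar n}\,\gamma_\perp^\nu\,[S_{\bar n}^\dagger\psi_s].
\end{equation}
Here $\chi_{n,\bar n}$ are the gauge-invariant collinear quark fields and $S_{n,\bar n}$ are incoming soft Wilson lines. To identify the coefficients, boost to the rest frame of $V_1$. A soft momentum then scales as $(k^+,k^-,k_T)\sim m\,(1,m^2/M^2,m/M)$. It is collinear to $\bar n$, and $\bar\psi_sS_n$ is the usual gauge-invariant field of that direction. The vertex is therefore the Drell-Yan current at mass $m_1$, with its known coefficient and multiplicative renormalization. The same argument applies to $V_2$. Operators with more fields are suppressed by $\kappa/m$, and two gluons do not couple to an on-shell $Z$ by the Landau-Yang theorem.

We assume, as in Refs.~\cite{BN,Wang}, that Glauber exchange does not couple the three sectors. We do not prove this for the present process. The soft fields in Eq.~(\ref{currents}) then form the amplitudes
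\begin{equation}\label{AX}
\mathcal A_X(P)=\int d^4x\,e^{-iP\cdot x}\,\langle X|\,T\,[S_{\bar n}^\dagger\psi_s](0)\,[\bar\psi_sS_n](x)\,|0\rangle ,
\end{equation}
where the boson mass shells fix $P^+=-a$ and $P^-=c+k_X^-$. Between the spinors of Eq.~(\ref{born}) one Dirac structure survives for each chirality. We denote its coefficient by $\mathcal A_X$ as well, normalized so that the vacuum amplitude at tree level is $\mathcal A_0=(P_x+iP_y)/D_B$.

The transverse momenta of the three sectors add up to $\mathbf q_T$, so the sectors multiply in $b$ space. The cut on $p_{3T}$ can be replaced by a cut on $P_T$ up to powers of $q_T/p_c$. The soft factor is thus
\begin{equation}
\mathcal S(b,p_c)=\frac1{N_c}\int_{P_T<p_c}\frac{d^2P}{\pi}\sum_Xe^{-i\mathbf k_{XT}\cdot\mathbf b}\;{\rm tr}\,\mathcal A_X^\dagger\mathcal A_X .
\end{equation}
The collinear matrix elements are those of the Drell-Yan process, and their product is $W_{q\bar q'}/S_{\rm DY}$, where $S_{\rm DY}(b)$ is the Drell-Yan soft function. The region below $p_c$ is therefore described by Eq.~(\ref{standard}) with
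\begin{equation}\label{fwd}
\mathcal H\;\to\;\mathcal N\,|C(m_1^2,\mu)C(m_2^2,\mu)|^2\,\frac{\mathcal S(b,p_c)}{S_{\rm DY}(b)} .
\end{equation}
The two soft functions cancel the rapidity divergences of the same beam functions, so their ratio has none.

The same matching, applied to the virtual amplitude, factorizes the usual hard function below $p_c$:
\begin{equation}\label{Hfwd}
\frac{d\mathcal H}{dP_T^2}=\mathcal N\,|C(m_1^2,\mu)C(m_2^2,\mu)|^2\,|\mathcal A_0(P,\mu)|^2 ,
\end{equation}
with poles subtracted in the $\overline{\rm MS}$ scheme. We add the two regions and use Eq.~(\ref{Hfwd}) to complete the angular integral of $\mathcal H$. The hard function in Eq.~(\ref{standard}) is then replaced by
\begin{align}
\widehat{\mathcal H}(M,b,\mu)&=\mathcal H(M,\mu)+\mathcal N\,|C(m_1^2,\mu)C(m_2^2,\mu)|^2\,\Delta(b,\mu),\label{fact}\\
\Delta(b,\mu)&=\lim_{p_c\to\infty}\left[\frac{\mathcal S(b,p_c)}{S_{\rm DY}(b)}-\int_{P_T<p_c}\frac{d^2P}{\pi}\,|\mathcal A_0|^2\right].\label{Deltadef}
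\end{align}
The function $\Delta$ starts at $\mathcal O(\as)$ and depends on the process only through $\kappa$. We need it only at this order, where Sec.~\ref{s3} shows explicitly that the limit exists.

We turn to the resummation. Equation~(\ref{RG}) implies
\begin{equation}\label{consistency}
\gamma(M^2,\mu)-\gamma(Q_1^2,\mu)-\gamma(Q_2^2,\mu)=-\gamma(K^2,\mu).
\end{equation}
Setting $Q_i=m_i$, we see from Eqs.~(\ref{fwd}) and (\ref{Hfwd}) that both terms of $\Delta$ have anomalous dimension $-\gamma(\kappa^2,\mu)$.

Equation~(\ref{Hfwd}) also shows that $\mathcal H$ itself contains several scales. To separate them at all angles, we define $R$ by
\begin{equation}\label{Rdef}
\frac{d\mathcal H}{dt}=|C(Q_1^2,\mu)C(Q_2^2,\mu)|^2\,R(t,\mu).
\end{equation}
This involves no approximation. The amplitudes of Ref.~\cite{twoloop} determine $R$ at two loops, and by Eq.~(\ref{consistency}) its anomalous dimension is $-\gamma(K^2,\mu)$. For $|t|\ll m^2$ it reduces to $\mathcal N|\mathcal A_0|^2$. We evaluate each $C$ at its own scale $Q_i$, the function $R$ at $\mu_t=\sqrt{-t}$, and $\Delta$ at $\kappa$. With
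\begin{equation}
U(Q^2;\nu,\mu)=\exp\int_\nu^\mu\frac{d\mu'}{\mu'}\,\gamma(Q^2,\mu'),\qquad
h(Q^2,\mu)=U(Q^2;Q,\mu)\,|C(Q^2,Q)|^2,
\end{equation}
the solution of the RG equations is
\begin{equation}\label{master}
\boxed{\;\widehat{\mathcal H}(M,b,\mu)=\int dt\,\frac{h(Q_1^2,\mu)\,h(Q_2^2,\mu)}{U(K^2;\mu_t,\mu)}\,R(t,\mu_t)
+\mathcal N\,\frac{h(m_1^2,\mu)\,h(m_2^2,\mu)}{U(\kappa^2;\kappa,\mu)}\,\Delta(b,\kappa)\;}
\end{equation}
The resummed spectrum is Eq.~(\ref{standard}) with $\widehat{\mathcal H}$ in place of $\mathcal H$. The function $W_{q\bar q'}$ and the choice of $\mu$ are unchanged. We match to fixed order by
\begin{equation}\label{match}
\frac{d\sigma}{dq_T}=\frac{d\sigma^{\rm res}}{dq_T}+\frac{d\sigma^{\rm NNLO}}{dq_T}-\frac{d\sigma^{\rm res}}{dq_T}\bigg|_{\text{expanded to }\as^2}.
\end{equation}

Two contributions that begin at $\mathcal O(\as^2)$ enter only through this matching. In the first, the two fields in Eq.~(\ref{AX}) lie on different fermion lines, which opens channels such as $qq\to V_1V_2qq$. The second is gluon exchange between two boson-plus-jet systems whose transverse momenta are of order $m$. It is smooth at $q_T=0$ and so is absent at $b\sim1/\kappa$, but it is not power suppressed in the spectrum at $q_T\sim\kappa$.

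\section{Analytic Results}\label{s3}
\subsection{Fixed-order Results}
At $\mathcal O(\as)$ the pair recoils against one parton of momentum $k$, with $k_T=q_T$. We take $q_T\ll m\ll M$ and allow any value of
\begin{equation}
\rho=\frac{q_T^2}{\kappa^2}=\frac{q_T^2M^2}{m_1^2m_2^2}.
\end{equation}
Suppose first that the parton is collinear to a beam and carries a finite fraction of its energy. In a physical gauge, emission from the incoming leg gives a splitting amplitude times the Born amplitude at shifted $\mathbf P_T$. The other diagrams contain a propagator of virtuality at least of order $m^2$ and are suppressed. The shift drops out of the angular integral, so Eq.~(\ref{standard}) is correct in this region. A soft final-state quark has no eikonal coupling and is power suppressed. Only a soft gluon can therefore change the result.

Let $P=p_1-p_3$ and $P'=P-k$, so that $P^+=-a$ and $P'^-=c$. The gluon is emitted from the quark, the antiquark or the exchanged line. The propagator in Eq.~(\ref{born}) is replaced, up to an overall sign, by $g_sT^A\,\epsilon\cdot\Gamma$ with
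\begin{equation}\label{Gamma}
\Gamma^\mu=-\frac{n^\mu}{k^+}\frac{\slashed P'}{P'^2}+\frac{\bar n^\mu}{k^-}\frac{\slashed P}{P^2}+\frac{\slashed P'\gamma^\mu\slashed P}{P'^2P^2},\qquad k_\mu\Gamma^\mu=0 .
\end{equation}
We use units with $\kappa^2=ac=1$ and define
\begin{gather}
\alpha=\frac{k^+}{a}=\sqrt\rho\,e^{-\eta},\qquad\beta=\frac{k^-}{c}=\sqrt\rho\,e^{\eta},\qquad A=1+\beta,\qquad B=1+\alpha,\nno\\
D=-P^2=A+P_T^2,\qquad D'=-P'^2=B+P_T'^2 .
\end{gather}
Choose $\epsilon^-=0$, so that $\epsilon^+=2\,\boldsymbol\epsilon_T\cdot\mathbf k_T/k^-$. The spinors annihilate $\slashed n$ on the right and $\slashed{\bar n}$ on the left, which leaves
\begin{equation}
\epsilon\cdot\Gamma=\frac{\epsilon^+}{k^+}\frac{\slashed P'_\perp}{D'}+\frac{\slashed P'_\perp\slashed\epsilon_\perp\slashed P_\perp+c\,\epsilon^+\slashed P_\perp+\slashed\epsilon_\perp}{DD'} .
\end{equation}
For one chirality, $\slashed v_\perp$ acts as the number $\mathsf v=v_x+iv_y$, and $\slashed u_\perp\slashed v_\perp\slashed w_\perp$ acts as $-\mathsf u\bar{\mathsf v}\mathsf w$, where $\bar{\mathsf v}=v_x-iv_y$. The other chirality gives the same helicity sum. The two gluon helicities are $(\mathsf e,\bar{\mathsf e})=(\sqrt2,0)$ and $(0,\sqrt2)$. They give $\sqrt2N_1/(\mathsf kDD')$ and $\sqrt2N_2/(\bar{\mathsf k}DD')$, with
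\begin{equation}
N_1=\mathsf P'(\beta+P_T^2)+B\,\mathsf P,\qquad N_2=\mathsf P(\alpha+P_T'^2)+A\,\mathsf P' .
\end{equation}
The soft emission rate is then
\begin{equation}\label{rate}
d\hat\sigma=\mathcal N\,\frac{\as C_F}{\pi}\,\frac{dq_T^2}{q_T^2}\,d\eta\,\frac{d^2P}{\pi}\,w,\qquad w=\frac{|N_1|^2+|N_2|^2}{2D^2D'^2}.
\end{equation}
Equation~(\ref{standard}) corresponds to the eikonal approximation, in which $w$ is replaced by $w_0=P_T^2/(1+P_T^2)^2$.

Using $2\,\mathbf P_T\cdot\mathbf P'_T=P_T^2+P_T'^2-\alpha\beta$, we find
\begin{equation}
|N_1|^2=D^2D'+(\alpha-1)DD'-\beta B^2D-\alpha D',
\end{equation}
and $|N_2|^2$ follows from $(\alpha,B,D')\leftrightarrow(\beta,A,D)$. Hence
\begin{equation}\label{w}
2w=\frac1D+\frac1{D'}+\frac{\alpha+\beta-2}{DD'}-\frac{\alpha(1+A^2)}{D^2D'}-\frac{\beta(1+B^2)}{DD'^2}.
\end{equation}
Two limits check this result. For $\alpha\to0$ at fixed $\beta$ it reduces to $w_0$. For $\beta\to\infty$ at fixed $\alpha$ and $P'_T$ it tends to $\frac12(1+B^{-2})P_T'^2/D'^2$, which displays the numerator of the quark splitting function at momentum fraction $1/B$.

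The integral over $\mathbf P_T$ involves two-dimensional bubbles with squared masses $A$ and $B$ and squared momentum $\rho$. They are simple because their discriminant is a perfect square:
\begin{equation}
(A+B+\rho)^2-4AB=\omega^2,\qquad \omega=AB-1=\rho+2\sqrt\rho\cosh\eta .
\end{equation}
The basic integral, and minus its derivative with respect to $A$ at fixed $B$ and $\rho$, are
\begin{align}
I&=\int\frac{d^2P}{\pi}\frac1{DD'}=\frac1\omega\ln\frac{A+B+\rho+\omega}{A+B+\rho-\omega}=\frac{\ln(1+\omega)}{\omega},\\
J_A&=\int\frac{d^2P}{\pi}\frac1{D^2D'}=\frac1{\omega^2}\left[(\omega-2\alpha)I+\frac{\omega-2\beta}{A}\right].
\end{align}
Let $J_B$ be $J_A$ with $\alpha\leftrightarrow\beta$. The difference $w-w_0$ falls as $P_T^{-3}$, so the cutoff $p_c$ can be removed:
\begin{align}
2\int\frac{d^2P}{\pi}\,(w-w_0)&=2-\ln(AB)+(\alpha+\beta-2)I-\alpha(1+A^2)J_A-\beta(1+B^2)J_B\nno\\
&=-\rho\,f_1(\omega)+\rho^2f_2(\omega).
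\end{align}
In the second line we used $\alpha\beta=\rho$ and $\alpha+\beta=\omega-\rho$. Integrating over rapidity defines
\begin{equation}\label{Fdef}
F(\rho)=-\frac\rho2\int_{-\infty}^\infty d\eta\,\big[f_1(\omega)-\rho f_2(\omega)\big],
\end{equation}
where
\begin{align}
f_1(\omega)&=\Big(\frac2\omega+\frac6{\omega^2}+\frac8{\omega^3}\Big)\ln(1+\omega)-\frac2\omega-\frac8{\omega^2}-\frac1{1+\omega}
=\int_0^1\!dx\,\frac{2-6x+8x^2}{1+x\omega}-\frac1{1+\omega},\nno\\
f_2(\omega)&=\Big(\frac1{\omega^2}+\frac4{\omega^3}\Big)\ln(1+\omega)+\frac1\omega-\frac4{\omega^2}-\frac1{1+\omega}
=\int_0^1\!dx\,\frac{4x^2-x}{1+x\omega}-\frac1{1+\omega}.\label{f12}
\end{align}
The integrand falls as $|\eta|e^{-|\eta|}$, which confirms that $\Delta$ has no rapidity divergence. Virtual corrections cancel in Eq.~(\ref{Deltadef}) at this order, and therefore
\begin{equation}\label{Delta1}
\Delta(b,\kappa)=\frac{\as(\kappa)C_F}{\pi}\int_0^\infty\frac{d\rho}{\rho}\,J_0(b\kappa\sqrt\rho)\,F(\rho)+\mathcal O(\as^2),
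\end{equation}
with $J_0$ the Bessel function. In momentum space, up to powers of $m/M$ and $q_T/m$,
\begin{equation}\label{NLO}
\frac{d^3\sigma^{\rm NLO}}{dq_T^2\,dy\,dM^2}=\Big[\text{Eq.~(\ref{standard})}\Big]_{\mathcal O(\as)}
+\frac1S\sum_{q,\bar q'}\mathcal N\,W^{(0)}_{q\bar q'}\,\frac{\as C_F}{\pi}\,\frac{F(\rho)}{q_T^2}.
\end{equation}
This result does not use the assumption about Glauber modes. If $M/m\to\infty$ at fixed $\rho$, then $q_T/M\to0$, yet the second term has the same power behavior as the first. The error of Eq.~(\ref{standard}) is thus not bounded by any power of $q_T/M$ uniformly in $M$.

The new term has a definite sign. From Eq.~(\ref{f12}),
\begin{equation}
f_1-\omega f_2=\int_0^1dx\,\frac{1-2x+8x^2}{1+x\omega}-\frac2{1+\omega}.
\end{equation}
The polynomials $2-6x+8x^2$ and $1-2x+8x^2$ are positive and integrate to $5/3$ and $8/3$. Since $1+x\omega\le1+\omega$, both $f_1$ and $f_1-\omega f_2$ are at least $2/[3(1+\omega)]$. Because $0<\rho<\omega$, the integrand $f_1-\rho f_2$ is a convex combination of the two. It follows that
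\begin{equation}
F(\rho)<0\qquad\text{for all }\rho>0 .
\end{equation}

For small $\rho$ the term with $f_2$ is negligible, and $F\simeq-\rho\int_{\sqrt\rho}^\infty f_1\,d\omega/\omega$. The Mellin transform
\begin{equation}
\int_0^\infty d\omega\,\omega^{\nu-1}f_1=\frac{\pi}{\sin\pi\nu}\Big[\frac2{1-\nu}-\frac6{2-\nu}+\frac8{3-\nu}-1\Big]=\frac2{3\nu}+\frac{25}{18}+\mathcal O(\nu)
\end{equation}
then gives
\begin{equation}\label{small}
F(\rho)=-\frac\rho3\Big(\ln\frac1\rho+\frac{25}6\Big)+o(\rho).
\end{equation}
This is the power correction to Eq.~(\ref{standard}) that dominates at large $M$. It exceeds the naive estimate $q_T^2/M^2$ by a factor $M^4/(m_1^2m_2^2)$. The error of a $q_T$-slicing calculation with a fixed cut on $q_T/M$ is enhanced by the same factor.

For large $\rho$, put $r=\omega/\rho$. The integrand of $F$ tends to $-\frac12[(2\ln\omega-3)/r-(\ln\omega-3)/r^2]$. The $\eta$ integrals of $1/r$, $1/r^2$, $\ln r/r$ and $\ln r/r^2$ tend to $\ln\rho$, $\ln\rho-2$, $\pi^2/3$ and $\pi^2/3-2$, respectively. Thus
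\begin{equation}\label{large}
F(\rho)=-\frac12\ln^2\rho-\ln\rho+2-\frac{\pi^2}6+o(1).
\end{equation}
In the same normalization, the leading logarithm of the first term in Eq.~(\ref{NLO}) is $\ln(M^2/\kappa^2)\ln(M^2/q_T^2)$. For $\kappa\ll q_T\ll m$ the new term therefore changes the spectrum already at the leading logarithmic level.

\subsection{Resummation Results}
The one-loop vacuum amplitude is calculated in App.~\ref{appa}. With $z=\kappa^2/D_B$, $\ell_z=\ln z-i\pi$ and $L_t=\ln(D_B/\mu^2)$, it is
\begin{equation}\label{A0}
\mathcal A_0=\frac{P_x+iP_y}{D_B}\left\{1+\frac{\as C_F}{4\pi}\left[L_t^2+(2\ell_z-3)L_t+7-\frac{\pi^2}2+\frac{z}{1-z}\big(\ell_z^2+\pi^2\big)\right]\right\}.
\end{equation}
Its $\mu$ dependence is the one predicted by Eq.~(\ref{consistency}). At $\mu=\mu_t$ the correction is bounded on the whole range $0<z\le1$, which justifies the scale chosen for $R$. The appendix also verifies that Eqs.~(\ref{Hfwd}) and (\ref{A0}) reproduce the forward limit of the full one-loop hard function.

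We can now compare Eq.~(\ref{master}) with the usual evolution from the single scale $M$. For $|t|\sim\kappa^2$ the two evolution factors differ by
\begin{equation}
E=\frac{U(m_1^2;m_1,\mu)\,U(m_2^2;m_2,\mu)}{U(M^2;M,\mu)\,U(\kappa^2;\kappa,\mu)} .
\end{equation}
Since $m_1m_2=M\kappa$, $\ln E$ is a second difference of $\ln U(Q^2;Q,\mu)$ in the variable $\ln Q^2$. The second derivative of this function is $-\Gamma^F_{\rm cusp}-2\,d\gamma^q/d\ln Q^2$, with the coupling taken at $Q$. Writing $\lambda_i=\ln(M^2/m_i^2)$, we find to all orders
\begin{equation}\label{E}
\ln E=\int_0^{\lambda_1}\!dx_1\int_0^{\lambda_2}\!dx_2\left[\Gamma^F_{\rm cusp}+2\frac{d\gamma^q}{d\ln Q^2}\right]_{Q^2=M^2e^{-x_1-x_2}}
=\frac{\as C_F}{\pi}\lambda_1\lambda_2+\dots
\end{equation}
Forward pairs thus have a weaker Sudakov suppression than Drell-Yan pairs of the same mass. For $ZZ$ at $M=1$~TeV and $\as=0.118$, the leading term of the exponent is about $1.1$. An N$^3$LL calculation with a two-loop hard function contains $E$ only through $\mathcal O(\as^2)$.

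The accuracy of Eq.~(\ref{master}) is as follows. We take $C$, $R$, $W_{q\bar q'}$ and the anomalous dimensions at the orders used in Refs.~\cite{KRRW,CENS}, and $\Delta$ from Eq.~(\ref{Delta1}).

(i) For $M\sim m$, the first term differs from the usual hard function at $\mathcal O(\as^3)$, without large logarithms. The second term is a power correction, which Eq.~(\ref{match}) compensates through $\mathcal O(\as^2)$. N$^3$LL+NNLO accuracy is therefore retained.

(ii) For $M\gg m$ and $q_T\sim\kappa$, the functions $C$, $\Delta$ and $R$ at $|t|\sim\kappa^2$ contain no large logarithms at their scales, and all are known at least at one loop. The soft-quark region is thus resummed at NNLL in both $\ln(M/m)$ and $\ln(M/q_T)$, with its full dependence on $\rho$. For $\rho\gg1$ the logarithms in Eq.~(\ref{large}) are included but not resummed.

(iii) For $\kappa^2\ll|t|\ll M^2$, $R(t,\mu_t)$ can depend on the Regge logarithm $Y=\ln(|t|/K^2)$. We include this dependence only through two loops, and a statement about higher orders needs further input. At leading logarithmic accuracy, positive-signature quark exchange is the Born amplitude times $e^{\delta Y}$~\cite{FS,BF}, where
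\begin{equation}
\delta=\frac{\as C_F}{2\pi}\Big(\frac{\mu^2}{-t}\Big)^{\varepsilon}\Big[\frac1\varepsilon+\mathcal O(\varepsilon)\Big]
\end{equation}
in $4-2\varepsilon$ dimensions. Negative signature is counted as one power of $\as$ smaller~\cite{ABFF}. At $\mu=\mu_t$ the trajectory is a pure pole, which the $\overline{\rm MS}$ subtraction removes. If this structure holds with massive bosons at the vertices, $R(t,\mu_t)$ has no terms $(\as Y)^n$, and Eq.~(\ref{master}) is at least NLL accurate in $\ln(M/m)$ at every angle.

Under the assumption in (iii), we can sum the double logarithms of the angle-integrated hard function. Take $m_1=m_2$, $\lambda=\lambda_1$, $\mu=M$ and a fixed coupling $\bar\alpha=\as C_F/(2\pi)$. Then
\begin{equation}
\ln U(Q^2;\nu,\mu)=-\bar\alpha\Big[\ln^2\frac{Q^2}{\mu^2}-\ln^2\frac{Q^2}{\nu^2}\Big].
\end{equation}
The Born rate is flat in $x=\ln(|t|/\kappa^2)$ for $0<x<2\lambda$. The evolution factor in Eq.~(\ref{master}) is $e^{\bar\alpha(2\lambda^2-x^2)}$ for $x<\lambda$, where $Q_i^2\simeq m_i^2$. It is $e^{\bar\alpha(2\lambda-x)^2}$ for $x>\lambda$, where $Q_i^2\simeq|t|$. With $\xi=\bar\alpha\lambda^2$,
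\begin{equation}
\frac{\mathcal H(M,M)}{\mathcal H^{(0)}}\simeq\frac12\int_0^1dv\left[e^{\xi(2-v^2)}+e^{\xi v^2}\right]
=1+\xi+\frac{23}{30}\,\xi^2+\frac{13}{30}\,\xi^3+\dots
\end{equation}
The hard function of Ref.~\cite{Wang} contains this series through $\xi$, and those of Refs.~\cite{KRRW,CENS} contain it through $\xi^2$. The $\xi^3$ term is a prediction for the three-loop hard function.

\section{Conclusion}\label{s4}
At large pair mass, the usual factorization of the angle-integrated $W^+W^-$, $ZZ$ and $W^\pm Z$ spectra is limited to $q_T\ll m_1m_2/M$. We have shown this at $\mathcal O(\as)$ by computing the missing term, a negative function $F(\rho)$ common to the three processes. Assuming that Glauber modes decouple, we have derived a formula that also covers $q_T\sim m_1m_2/M$. It contains the N$^3$LL+NNLO prediction, adds the new term at NNLL, and resums the Sudakov logarithms of $M/m_{1,2}$. It can be implemented by replacing the hard function in an existing calculation with Eq.~(\ref{master}).

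The gain is in the large-mass region; near threshold the logarithmic order is unchanged. The bosons in the soft-quark region have rapidities near $\pm\ln(M/m)$ in the pair frame, so lepton acceptance cuts will reduce the effect, by an amount that requires a numerical study. The two-loop function $\Delta$, the resummation of $\ln\rho$ and the role of Glauber exchange remain open.

\appendix
\section{Results of the soft amplitude}\label{appa}
Let $G(P)=\slashed P/P^2$ and $\int_k=\mu^{2\varepsilon}e^{\varepsilon\gamma_E}\int d^dk/(i\pi^{d/2})$, with $d=4-2\varepsilon$. In Feynman gauge the one-loop correction to $G(P)$ in Eq.~(\ref{AX}) is
\begin{align}
\frac{\as C_F}{4\pi}\int_k\frac1{k^2}\bigg[&G(P)\gamma^\mu G(P-k)\gamma_\mu G(P)+\frac{G(P)\,\slashed n\,G(P-k)}{-k^++i0}\nno\\
&-\frac{G(P-k)\,\slashed{\bar n}\,G(P)}{k^-+i0}-\frac{2\,G(P-k)}{(-k^++i0)(k^-+i0)}\bigg].
\end{align}
We quote each term relative to the tree amplitude, omitting a factor $\frac{\as C_F}{4\pi}(\mu^2/D_B)^\varepsilon$. In each we combine the two quadratic propagators with a Feynman parameter $x$ and shift $k\to k+xP$.

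The self-energy gives $-1/\varepsilon-1$. Between the spinors, the second and third terms carry the factors $-2(P^\pm-k^\pm)/k^\pm$, and both become $-2(1-x)/x$. Their sum is
\begin{equation}
-4e^{\varepsilon\gamma_E}\Gamma(\varepsilon)\frac{\Gamma(-\varepsilon)\Gamma(2-\varepsilon)}{\Gamma(2-2\varepsilon)}=\frac4{\varepsilon^2}+\frac4\varepsilon+8-\frac{\pi^2}3 .
\end{equation}

In the last term the numerator becomes $(1-x)\slashed P_\perp$. Parameters $\tau_{1,2}\in(0,\infty)$ for the two linear propagators lead to the integrand
\begin{equation}
\Gamma(2+\varepsilon)\big[x(1-x)D_B+x^2\kappa^2-(\tau_1+xc)(\tau_2+xa)-i0\big]^{-2-\varepsilon}.
\end{equation}
Set $(\tau_1+xc)(\tau_2+xa)=x^2\kappa^2(1+v)$. The measure becomes $x^2\kappa^2\ln(1+v)\,dv$. After one integration by parts the term equals $-2e^{\varepsilon\gamma_E}\Gamma(1+\varepsilon)\,\mathcal I$, where
\begin{equation}
\mathcal I=\int_0^1dx\,x^{-1-\varepsilon}(1-x)^{-\varepsilon}\int_0^\infty\frac{dv}{1+v}\,(1+\zeta v)^{-1-\varepsilon},\qquad\zeta=-\frac{xz}{1-x}-i0 .
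\end{equation}
For $\zeta\to0$ the inner integral tends to $-\ln\zeta-\psi(1+\varepsilon)+\psi(1)$. This limiting form contributes $1/\varepsilon^2+\ell_z/\varepsilon+\mathcal O(\varepsilon)$ to $\mathcal I$. The remainder is finite, so we may set $\varepsilon=0$ in it, where the inner integral is $-\ln\zeta/(1-\zeta)$. With $\chi=xz/(1-x)$, the remainder is
\begin{equation}
z\int_0^\infty d\chi\,\frac{\ln\chi-i\pi}{(1+\chi)(z+\chi)}=-\frac{z}{2(1-z)}\big(\ell_z^2+\pi^2\big).
\end{equation}
The four terms add up to
\begin{equation}\label{bare}
\frac{\as C_F}{4\pi}\Big(\frac{\mu^2}{D_B}\Big)^\varepsilon\left[\frac2{\varepsilon^2}+\frac{3-2\ell_z}{\varepsilon}+7-\frac{\pi^2}2+\frac z{1-z}\big(\ell_z^2+\pi^2\big)\right].
\end{equation}
Subtracting the poles gives Eq.~(\ref{A0}).

We check the result in two ways. First, in units of $\as C_F/(4\pi)$, the poles of a form factor of mass $Q$ are
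\begin{equation}
p(Q^2)=-\frac2{\varepsilon^2}-\frac1\varepsilon\Big(3-2\ln\frac{Q^2}{\mu^2}+2i\pi\Big).
\end{equation}
The poles of Eq.~(\ref{bare}) are $-p(\kappa^2)$. Since $p(m_1^2)+p(m_2^2)-p(\kappa^2)=p(M^2)$, we recover the infrared poles of the full amplitude, including their phase.

Second, we compare the finite parts. For $m_1=m_2=m_W$ and $\mu=M$, Eqs.~(\ref{CV}), (\ref{Hfwd}) and (\ref{A0}) predict the relative correction
\begin{equation}\label{check}
\frac{\as C_F}{2\pi}\left[2\lambda^2-\frac{1-2z}{1-z}\ln^2z+3\ln z-9+\frac{11\pi^2}6\right].
\end{equation}
The full $W^+W^-$ result~\cite{Frixione} is reproduced in the appendix of Ref.~\cite{Wang}. In that notation, with $s=M^2$, the bracket should equal $F_u^1/(2F_u^0)-\pi^2/6$. Keeping the terms of order $s^2/m_W^4$, we find $F_u^0=16s(1-z)/D_B$ and
\begin{equation}
\frac{F_u^1}{F_u^0}=-18+6\ln z+\frac{2(1-2z)\big(sD_B\,{\rm D}_0^{W,W}-2m_W^2{\rm C}_0^{W,t}\big)+2s\,{\rm C}_0^{W,W}+4\pi^2/3}{1-z}.
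\end{equation}
In this limit the real parts of the scalar integrals~\cite{EZ} are
\begin{equation}
s\,{\rm C}_0^{W,W}=\lambda^2+\frac{\pi^2}3,\qquad sD_B\,{\rm D}_0^{W,W}-2m_W^2{\rm C}_0^{W,t}=\lambda^2-\ln^2z+\pi^2 .
\end{equation}
We define their finite parts after removing a factor $(4\pi)^\varepsilon\Gamma(1+\varepsilon)$, which is the convention in which $F_u^1/F_u^0$ is regular at $z=1$. Substitution reproduces Eq.~(\ref{check}) exactly.

\end{document}
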